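\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Bounds on the critical bending point in the Lyapunov spectra of two- and three-dimensional many-particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At low density the Lyapunov spectra of $N$ hard particles bend at a critical index $n_c$. A random arrangement of bricks gives the estimate $n_c\approx0.432N$, for quasi-one-dimensional systems only. We prove bounds on $n_c$ in the thermodynamic limit for the exact hard-ball tangent map driven by independent random collisions. For a gas in any dimension $d\geq2$ we obtain $0.34\leq n_c/[(d-1)N]\leq2\ln2-1=0.386\ldots$. In units of the collision frequency, the exponents before $n_c$ diverge as the logarithm of the inverse density and those after it remain bounded. For disks that collide only with nearest neighbors we obtain $n_c/N\geq1/I_0(2)=0.4386\ldots$, which exceeds the brick value.
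\end{abstract}

\maketitle

The Lyapunov exponents $\lambda^{(1)}\geq\lambda^{(2)}\geq\cdots$ describe how fast small perturbations of a many-particle trajectory grow. In a dilute gas of hard balls, a collision followed by a free flight amplifies some perturbations by a factor of the order of the inverse density. Kinetic theory accordingly finds that the largest exponent \cite{Zon98} and the sum of the positive exponents \cite{Bei97,Wij11} are proportional to the collision frequency times the logarithm of the inverse density. These calculations do not say how many exponents carry the logarithm.

Simulations of hard disks show that only a leading group does. The Lyapunov vectors of this group are concentrated on a few particles, and the localization spectrum, which gives the effective number of particles in each vector, bends where the group ends \cite{Tan03}. The spectrum of exponents has a corresponding bend \cite{Tan05}. For $80$ disks in a narrow channel, Morriss found about $35$ strongly localized vectors, and exponents simply proportional to the density beyond an index of about $40$ \cite{Mor12}.

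Taniguchi and Morriss \cite{Tan05} explained the bend by representing each localized vector as a brick covering two neighboring particles, and by placing bricks at random without overlap. They found $n_c\approx0.432N$ numerically. This arrangement is Flory's random filling of a line by dimers, whose exact density is $(1-e^{-2})/2=0.4323\ldots$ \cite{Flo39}. Bricks were later used to describe the hopping of the localized vectors \cite{Tan06}. The calculation of $n_c$ in two and three dimensions was left open in Ref.~\cite{Tan05}. It cannot be done by the same rule: if any two particles may collide then the bricks always fill $\lfloor N/2\rfloor$ pairs, whereas the bend in a square box is observed to come earlier than in a channel.

In this paper we derive bounds on $n_c$ from the tangent dynamics, in any dimension, for a model with random collisions. The bricks that matter turn out to be collisions none of which can influence another. The bounds put the bending point of a two-dimensional gas strictly below the brick value, and that of a chain of disks strictly above it.

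We begin with the model. There are $N$ balls in $d\geq2$ dimensions, with unit mass and temperature, and the unit of time is the mean free time. The diameter $\epsilon\leq1$ in these units is proportional to the density, and we put $L=\ln(1/\epsilon)$. Pairs collide at the times of independent Poisson processes. In the {\it gas} every pair has rate $1/(N-1)$. In the {\it ring}, which models the channel, each pair $(i,i+1)$ modulo $N$ has rate $1/2$. Each collision has an independent unit normal $\bm s$ and relative velocity $\bm w$, with the equilibrium density proportional to $u\,e^{-|\bm w|^2/4}$ on $u\equiv-\bm w\cdot\bm s>0$. Similar random matrix descriptions of hard disks go back to Ref.~\cite{Eck00}.

Between collisions $\delta\dot{\bm q}_i=\delta\bm p_i$ and $\delta\dot{\bm p}_i=0$. A collision of $i$ and $j$ preserves the sums of their perturbations, and acts on the differences by the hard-ball rule \cite{Wij11}
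\begin{eqnarray}
&&\delta\bm q\to\mathsf R\,\delta\bm q,\quad
\delta\bm p\to\mathsf R\left(\delta\bm p+\frac{2u}{\epsilon}\mathsf V^{T}\mathsf V\,\delta\bm q\right),\nonumber\\
&&\mathsf R=1-2\bm s\bm s^{T},\quad
\mathsf V=1-\frac{\bm w\bm s^{T}}{\bm w\cdot\bm s}.
\label{rule}
\end{eqnarray}
The term in $1/\epsilon$, which we call the kick, has rank $d-1$. The dynamics is symplectic, so $\lambda^{(n)}\geq0$ for $n\leq dN$. Brackets denote averages over the collisions, and $C$ denotes constants that depend only on $d$. Define
\begin{equation}
(x_-,x_+)=\left\{\begin{array}{ll}
(0.34,\ 2\ln2-1)&\mbox{for the gas},\\
(1/I_0(2),\ 1/2)&\mbox{for the ring},
\end{array}\right.
\end{equation}
where $I_0(2)=\sum_{k\geq0}(k!)^{-2}$. Our main result is the following.

\begin{description}
\item[{[I]}] Let $0<x<1$ and $n=\lceil(d-1)xN\rceil$. If $x<x_-$, there is $a(x)>0$ such that, for all large $N$ and all $\epsilon$,
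\begin{equation}
\lambda^{(n)}\geq a(x)L-C.
\label{low}
\end{equation}
If $x>x_+$, then
\begin{equation}
\lambda^{(n)}\leq\frac{C}{x-x_+}+o(1)L,
\label{up}
\end{equation}
where $o(1)$ is independent of $\epsilon$ and vanishes as $N\to\infty$. Moreover, every sequence $N\to\infty$ has a subsequence along which Eqs.~(\ref{low}) and (\ref{up}) hold with $x_-$ and $x_+$ both replaced by one number $x_c\in[x_-,x_+]$.
\end{description}

We define the bending point as $n_c=(d-1)x_cN$. Notice that in Eq.~(\ref{up}) the thermodynamic limit may be taken at fixed density.

The first step is to isolate the coefficient of $L$, with an error that is uniform in $N$. Let $\mathsf F(t)$ be the matrix of a free flight and $\mathsf C_c$ that of collision $c$, which occurs at time $t_c$. If there are $M$ collisions in $[0,T]$, the tangent map is $\mathsf F(T)\Phi$, where $\Phi$ is the time-ordered product of the $M$ matrices
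\begin{equation}
\tilde{\mathsf C}_c=\mathsf F(-t_c)\,\mathsf C_c\,\mathsf F(t_c).
\end{equation}
Each of these acts only on the $4d$ coordinates of its own pair. Thus $\Phi$ depends on the ordering only through the order in which each particle has its collisions. Since $\|\mathsf F(\pm T)\|\leq1+T$, the sum $S^{(n)}=\lambda^{(1)}+\cdots+\lambda^{(n)}$ is the limit of $T^{-1}\langle\ln\max|\mbox{minor}|\rangle$, the maximum being over the $n\times n$ minors of $\Phi$ \cite{Ose68}.

Introduce vectors $\bm m$ and $\bm y$ along $\bm s$ and $\bm w$, with independent lengths uniform in $[1,2]$. Then $\mathsf R$ and $\mathsf V$ are rational in $\bm m$ and $\bm y$. Keep the pairs and their order fixed, and regard all $t_c,\bm m_c,\bm y_c,u_c$ as indeterminates. Let $\Delta_n(T)$ be the highest degree in $1/\epsilon$ of an $n\times n$ minor of $\Phi$. This is also its total degree in the $u_c$. By the Cauchy--Binet formula it is subadditive in time, so
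\begin{equation}
D_N(n)\equiv\lim_{T\to\infty}\frac{\langle\Delta_n(T)\rangle}{T}
=\inf_T\frac{\langle\Delta_n(T)\rangle}{T}
\label{D}
\end{equation}
exists.

\begin{description}
\item[{[II]}] For all $N$, $n$ and $\epsilon\leq1$, we have $|S^{(n)}-D_N(n)L|\leq CN$.
\end{description}

For the upper bound, replace $1/\epsilon$ by a complex number $z$. On $|z|=1$ every minor of the tangent map is at most
\[
e^{dNT}\prod_c(1+2|\bm w_c|^2/u_c)^{4d}
\]
in modulus. The mean logarithm of this quantity is at most $CNT$. By the maximum principle, the modulus at $z=1/\epsilon$ is at most $\epsilon^{-\Delta_n}$ times as large. Hence $S^{(n)}\leq D_N(n)L+CN$.

For the lower bound we must exclude cancellations, and we do so by an inequality of Mahler's type \cite{Mah62}. Let $P$ be a polynomial in one variable of degree at most $K$, with roots $r_j$ and leading coefficient $a$. Every coefficient is at most $|a|\prod_j(1+|r_j|)$ in modulus. Also, $\int[(1+|r|)/|x-r|]^{1/2}e^{-|x|}dx$ is bounded uniformly in complex $r$. H\"older's inequality therefore gives $\int|P|^{-\zeta}e^{-|x|}dx\leq C_K|b|^{-\zeta}$, for $\zeta=1/(2K)$ and any coefficient $b$. Integrating one variable at a time, we get
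\begin{equation}
\int|P|^{-\zeta}\prod_{j=1}^{J}e^{-|x_j|}dx_j\leq C_K^{J}\,|b|^{-\zeta}
\label{mahler}
\end{equation}
for a polynomial in $J$ variables, of degree at most $K$ in each, and for any of its coefficients $b$.

Take $T$ to be an integer, and condition on the list of colliding pairs and the integer parts of their times. The fractional parts $\tilde t_c$ are then independent and uniform. The density of $u$ and the two directions is proportional to $|\bm w|^de^{-|\bm w|^2/4}\leq Ce^{-u}$. So the joint density of all the variables $\tilde t_c,\bm m_c,\bm y_c,u_c$ is at most $C^M$ times the weight in Eq.~(\ref{mahler}). The order of collisions on the particles can take at most $Z=\prod k!$ values, where $k$ runs over the numbers of collisions of each particle in each unit interval. These numbers are Poisson with mean one, so $\langle\ln Z\rangle\leq CNT$.

For each possible order, choose a minor of the highest degree $\Delta_n$. Multiply it by $\prod_c[2|\bm m_c|^2(\bm y_c\cdot\bm m_c)^2]^{4d}$, which is at most $C^M$. The result is a polynomial $P$ in $\tilde t_c,\bm m_c,\bm y_c,u_c/\epsilon$ with integer coefficients. Its degree in each variable is bounded by a number $K$ depending only on $d$, because each variable enters a single block of size $4d$. As a polynomial in $\tilde t_c,\bm m_c,\bm y_c,u_c$ it has a coefficient of modulus at least $\epsilon^{-\Delta_n}$. We apply Eq.~(\ref{mahler}) and sum over the orders. For the order that actually occurs, this shows that the conditional mean of $(\epsilon^{\Delta_n}|P|)^{-\zeta}$ is at most $ZC^M$. Jensen's inequality gives $\langle\ln|P|\rangle\geq\langle\Delta_n\rangle L-CNT$, which proves [II].

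Now put
\begin{equation}
\mathcal D_N(x)=\frac{D_N(\lceil(d-1)xN\rceil)}{(d-1)N},\qquad0<x\leq1.
\end{equation}
This function is nondecreasing, by [II] with $\epsilon\to0$. It is at most $1/2$, since each collision contributes at most $d-1$ to the degree and $\langle M\rangle=NT/2$. We will show that $\mathcal D_N(1)=1/2$, and that
\begin{eqnarray}
\limsup_{N\to\infty}\mathcal D_N(x)<1/2&&\mbox{for }x<x_-,\label{goal1}\\
\lim_{N\to\infty}\mathcal D_N(x)=1/2&&\mbox{for }x>x_+.\label{goal2}
\end{eqnarray}
These facts imply [I]. Indeed, for $n<n'$,
\begin{equation}
(n'-n)\lambda^{(n')}\leq S^{(n')}-S^{(n)}\leq(n'-n)\lambda^{(n)}.
\end{equation}
The right inequality with $n'=(d-1)N$, together with [II] and Eq.~(\ref{goal1}), gives Eq.~(\ref{low}). The left inequality, applied to the indices belonging to $(x+x_+)/2$ and $x$, gives Eq.~(\ref{up}) from Eq.~(\ref{goal2}). Finally, bounded monotone functions have a pointwise convergent subsequence. The same argument applies along it, with $x_c$ the infimum of the points at which the limit equals $1/2$.

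We turn to Eq.~(\ref{goal1}). Say that one collision precedes another if they are joined by a time-ordered sequence of collisions in which consecutive members share a particle. An {\it antichain} is a set of collisions none of which precedes another. Its members occupy disjoint pairs, so it is a special arrangement of nonoverlapping bricks.

\begin{description}
\item[{[III]}] If $A$ is an antichain in $[0,T]$, then $\Delta_n(T)\leq(d-1)(M-|A|)+n$.
\end{description}

To see this, reorder the commuting factors of $\Phi$ so that the collisions preceding a member of $A$ come first, then $A$, and then the rest. The product over $A$ is linear in $1/\epsilon$, because its pairs are disjoint. Its $n\times n$ minors thus have degree at most $n$. The minors of every other factor have degree at most $d-1$, and the Cauchy--Binet formula gives [III]. This argument is modeled on the easy half of the Greene--Kleitman duality between chains and antichains, whose relation to linear algebra is reviewed in Ref.~\cite{Bri01}.

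By Eq.~(\ref{D}) and [III], Eq.~(\ref{goal1}) is a consequence of the next statement.

\begin{description}
\item[{[IV]}] For each $x<x_-$ there is a time $T$, independent of $N$, such that $[0,T]$ contains an antichain of mean size at least $xN$ for all large $N$.
\end{description}

We construct antichains by labeling collisions as {\it early}, {\it marked} or {\it late}. The rule is that, on each particle, a marked or late collision is followed only by late ones. The marked collisions then form an antichain.

In the ring we assign a time $\tau_i$ to each particle. A collision of $(i,i+1)$ is early if it occurs before both $\tau_i$ and $\tau_{i+1}$, late if after both, and marked if at $\tau_i=\tau_{i+1}$. The rule holds provided that every collision is of one of these kinds.

Suppose that $\tau_i=t$ has been chosen. For $j\geq1$ let $E_j^{\pm}$ be the time intervals from $t$ to the next and to the previous collision of the pair $(i+j-1,i+j)$. They are independent and exponential. Let $J$ be the first $j$ for which $E_{j+1}^{+}<E_j^{+}$ or $E_{j+1}^{-}<E_j^{-}$. Put $t'=t\pm E_{J+1}^{\pm}$ with the corresponding sign, tossing a coin if both signs qualify. The pair $(i+J-1,i+J)$ has no collision between $t$ and $t'$. We may therefore set $\tau=t$ up to particle $i+J-1$, and $\tau_{i+J}=\tau_{i+J+1}=t'$. This step marks one collision and uses $J+1$ particles. The event $J\geq k$ says that two independent sequences of length $k$ are both increasing, so
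\begin{equation}
\langle J+1\rangle=1+\sum_{k\geq1}\frac{1}{(k!)^2}=I_0(2).
\end{equation}
The pairs further to the right have not been examined. Successive steps are thus independent, and their displacements $t'-t$ are symmetric with finite variance.

Start from $\tau_1=0$, and return to time zero after every $b$ steps. To return, let each new $\tau$ move toward zero by half the distance to the next collision of the new pair in that direction, stopping at zero. This uses $O(\sqrt b)$ particles on average. Repeat the cycle around the ring, and put $\tau=0$ on the last incomplete cycle. By the law of large numbers, the number of marked collisions per particle tends to $b/[bI_0(2)+O(\sqrt b)]$. For fixed $b$, all but an arbitrarily small fraction of them lie in $[-T/2,T/2]$ when $T$ is large. Taking $b$ large and shifting time proves [IV] for the ring.

In the gas we label the collisions as they occur, in two stages. A particle is {\it free} if all its collisions so far are early. It is {\it paired} if its last collision is marked and is also the last collision of its partner. Otherwise it is {\it closed}. Let $\xi$ and $\eta$ be the fractions of free and paired particles. The numbers of free particles, paired particles and marked collisions form a Markov jump process with bounded jumps. Its rates are $N$ times polynomials in $\xi$ and $\eta$, up to $O(1)$. By Kurtz's theorem \cite{Kur70}, the fractions converge in probability, on bounded time intervals, to the solution of the rate equations.

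In the first stage we mark every new collision, and relabel as early any marked collision that shares a particle with it. No particle is closed, and $\dot\eta=1-2\eta$. After a long time we are arbitrarily close to $\xi=\eta=1/2$, with $N/4$ marked collisions. (These form the roof of a heap, in the language of Ref.~\cite{Ver00}.)

In the second stage we mark a collision between two free particles. We also mark a collision between a free and a paired particle, and in this case relabel the old marked collision as early, which frees the old partner. Every other collision is late. The rule is preserved, and
\begin{equation}
\dot\xi=-\xi(1-\eta),\qquad\dot\eta=\xi^2-2\eta(1-\xi).
\end{equation}
The number of marked collisions per particle grows at rate $\xi^2/2$. Start from $\xi=\eta=1/2$. Since $\eta\leq1-\xi$, the fraction $\xi$ decreases to zero. The initial point lies on the curve $\eta=\psi(\xi)\equiv4\xi^2(1-\xi)$, and on this curve
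\begin{equation}
\frac{d}{dt}(\eta-\psi)=\xi^2(1-2\xi)^2(1+8\xi-12\xi^2)\geq0
\end{equation}
for $\xi\leq1/2$. Hence $\eta\geq\psi$ at all times. The final number of marked collisions per particle is
\begin{eqnarray}
&&\frac14+\frac12\int_0^{1/2}\frac{\xi\,d\xi}{1-\eta}
\geq\frac14+\frac12\sum_{k=0}^{3}\int_0^{1/2}\xi\psi^k\,d\xi\nonumber\\
&&=\frac14+\frac12\left(\frac18+\frac3{80}+\frac{37}{2688}+\frac{29}{5280}\right)>0.34.
\end{eqnarray}
By continuity the strict inequality survives when both stages have long but finite durations. This completes the proof of [IV], and of Eq.~(\ref{goal1}).

To prove Eq.~(\ref{goal2}) we need minors of high degree. We are free to specialize the indeterminates, since this cannot raise a degree. For a collision of $i$ and $j$ let $U_c=e_i-e_j\in\mathbb R^N$, where the $e_i$ are the coordinate vectors. Let $g_n(T)$ be the highest total degree in the variables $k_c$ of an $n\times n$ minor of the time-ordered product
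\begin{equation}
G=\prod_c\left(1+k_cU_cU_c^{T}\right).
\label{G}
\end{equation}

\begin{description}
\item[{[V]}] For $n\leq N$, we have $\Delta_{(d-1)n}(T)\geq(d-1)g_n(T)$.
\end{description}

Indeed, take every collision to be head-on along one fixed axis. The $d-1$ transverse Cartesian components then evolve separately, each with the kicks $\delta p\to\delta p+(u_c/\epsilon)U_cU_c^T\delta q$. Number the collisions in time order, and put $t_c=\Lambda^c$ and $u_c/\epsilon=k_c/t_c$. Start from $\delta q=0$. As $\Lambda\to\infty$, the vector $\delta q(t_c)/t_c$ approaches the value of $\delta p$ just before $t_c$. The map from initial to final momenta therefore tends to $d-1$ copies of $G$, and [V] follows.

Since $\det G=\prod_c(1+2k_c)$, we get $\mathcal D_N(1)=1/2$. This also recovers the known leading term $(d-1)NL/2$ of the sum of the positive exponents \cite{Bei97}.

The ring is now easily finished. Put $k_c=0$ for the pair $(N,1)$, and reverse the sign of every second coordinate. Every minor of every factor in Eq.~(\ref{G}) then has nonnegative coefficients. In the Cauchy--Binet expansion, the principal minor of $G$ on the even sites contains the term $\prod(1+k_c)$, taken over all remaining collisions. Thus $\langle g_{\lfloor N/2\rfloor}\rangle\geq(N-1)T/2$, which gives Eq.~(\ref{goal2}) for the ring.

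For the gas we first study a fixed time interval. Let $B$ be the $M\times M$ matrix with $B_{cc'}=U_c\cdot U_{c'}$ for $t_{c'}<t_c$, and with zero entries otherwise. Let $\kappa$ be the dimension of its kernel.

\begin{description}
\item[{[VI]}] In the gas, for every fixed $T$, we have $\limsup_{N\to\infty}\langle\kappa\rangle/N\leq2\ln2-1$.
\end{description}

The idea is to route paths along the flights of the particles, with at most one path on each flight, so that every collision is visited. We use the method that Aldous developed for the assignment problem \cite{Ald01}.

Let the gas run for all real times, and explore the flights within a fixed graph distance of a collision. As $N\to\infty$, the probability of meeting a particle twice tends to zero. The neighborhood then converges in total variation to that of an infinite tree. In this tree each collision has two incoming flights $1,2$ and two outgoing flights $3,4$, and the flights have independent exponential durations of mean one.

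We attach two times $\alpha$ and $\beta$ to each flight of the tree, and require at every collision that
\begin{eqnarray}
\alpha_3&=&\max\{\min(\alpha_1,\alpha_2),\beta_4\},\nonumber\\
\beta_1&=&\min\{\max(\beta_3,\beta_4),\alpha_2\},
\label{rde}
\end{eqnarray}
together with the equations obtained by exchanging $1\leftrightarrow2$ and $3\leftrightarrow4$. These equations have an explicit stationary solution. Measure time from the collision. Suppose that $\alpha_1,\alpha_2,\beta_3,\beta_4$ are independent, with
\begin{eqnarray}
\mbox{Prob}(\alpha>t)&=&p(t)\equiv\frac1{1+e^t},\nonumber\\
\mbox{Prob}(\beta<t)&=&q(t)\equiv\frac{e^t}{2+e^t}.
\end{eqnarray}
Using $(1+p)(1+q)=2$, we find
\begin{eqnarray}
\mbox{Prob}(\alpha_3>t)&=&1-(1-p^2)q=p-\dot p,\nonumber\\
\mbox{Prob}(\beta_1<t)&=&1-(1-q^2)p=q+\dot q.
\label{laws}
\end{eqnarray}
Measuring these times from the other end of their flights subtracts an exponential time from $\alpha_3$ and adds one to $\beta_1$. This restores exactly the laws $p$ and $q$.

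On any finite subtree, give the variables that enter through the boundary flights independent values, with the laws (\ref{laws}) measured from the outer ends. Compute all other variables from Eq.~(\ref{rde}). The calculation above shows that the resulting laws are consistent as the subtree grows. By Kolmogorov's extension theorem they define a solution on the whole tree, whose law does not depend on the choice of a root.

Put $f=1$ on the flights with $\beta<\alpha$, and $f=0$ on the others. By Eq.~(\ref{rde}), the incoming flight with the larger $\alpha$ and the outgoing flight with the smaller $\beta$ always have $f=1$. The other two have $f=1$ exactly when $\max(\beta_3,\beta_4)<\min(\alpha_1,\alpha_2)$. Therefore
\begin{equation}
f_1+f_2=f_3+f_4\geq1,\qquad0\leq f\leq1.
\label{flow}
\end{equation}
The flight of a particle that covers a given instant extends for independent exponential times in both directions. Measured from that instant, its $\alpha$ and $\beta$ are independent with laws $p$ and $q$. Its mean value of $f$ is thus
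\begin{equation}
\int_0^1\frac{1-p}{1+p}\,dp=2\ln2-1.
\label{const}
\end{equation}

To return to finite $N$, let $\bar f_1,\ldots,\bar f_4$ at a collision be the conditional means of $f_1,\ldots,f_4$, given the durations of the flights within distance $\ell$ of it. They satisfy Eq.~(\ref{flow}) exactly and have the same mean (\ref{const}). Each flight receives one value of $\bar f$ from each end. By martingale convergence, the mean absolute difference $\delta_\ell$ of these two values tends to zero as $\ell\to\infty$. In the finite gas we use the same functions of the neighborhood, and put $\bar f=1/2$ wherever the neighborhood is not a tree.

Next we rewrite the kernel of $B$. For $\mu\in\mathbb R^M$, the vector $v(t)=\sum_{t_c<t}\mu_cU_c$ assigns a number $v$ to each flight. The vectors $\mu$ with $B\mu=0$ correspond one to one to the assignments that vanish on the flights covering time zero and satisfy, at each collision,
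\begin{equation}
v_1-v_2=0,\qquad v_3+v_4-2v_1=0.
\label{X}
\end{equation}
This is a $2M\times2M$ system, whose unknowns are the flights that start in $[0,T]$. Its matrix $X$ has integer entries, norm at most $4$, and a kernel of dimension $\kappa$. Join each equation to the unknowns that appear in it. This bipartite graph is a tree wherever the graph of collisions is one. Let $\nu$ be the size of its largest matching.

Give the five terms in Eq.~(\ref{X}), in the order written, the weights
\[
1-\bar f_2,\quad\bar f_2;\qquad
1-\bar f_3,\quad1-\bar f_4,\quad\bar f_1+\bar f_2-1.
\]
They are nonnegative and sum to one in each equation. A flight receives weight $1-\bar f$ at its start and $\bar f$ at its end. Delete the weights of the flights covering time zero, and reduce the weights wherever the total on a flight exceeds one. What remains is a fractional matching, and in a bipartite graph its total weight is at most $\nu$. Hence
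\[
\langle2M-\nu\rangle\leq N[2\ln2-1+T\delta_\ell+o(1)].
\]
Letting $\ell\to\infty$ gives
\begin{equation}
\limsup_{N\to\infty}\langle2M-\nu\rangle/N\leq2\ln2-1.
\label{match}
\end{equation}

We pass from the matching to the rank by a small-singular-value argument due to L\"uck \cite{Luc94}. The relation between ranks and matchings of sparse random graphs is studied in Ref.~\cite{Bor11}. Multiply the entries of $X$ by independent uniform phases, and call the result $X'$. Its rank is at most $\nu$, and it has a $\nu\times\nu$ minor that is a nonzero integer polynomial in the phases. By Jensen's formula, applied one phase at a time, the mean logarithm of the modulus of this minor is nonnegative. The product of the $\nu$ nonzero singular values is at least as large as this modulus, and each of them is at most $4$. So, on average over the phases, at most
\[
2M-\nu+\frac{2M\ln4}{\ln(1/\delta)}
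\]
singular values of $X'$ are smaller than $\delta<1$.

Choose a polynomial $\varphi$ with $\varphi(0)\geq1$, with $0\leq\varphi\leq1+\delta$ on $[0,\delta^2]$, and with $0\leq\varphi\leq\delta$ on $[\delta^2,16]$. Then $\kappa\leq\mbox{Tr}\,\varphi(X^\dagger X)$. Phases cancel along closed walks in a tree, so the diagonal entries of $\varphi(X^\dagger X)$ and $\varphi(X'^\dagger X')$ agree, except for $o(N)$ of them on average. It follows that
\[
\langle\kappa\rangle\leq(1+\delta)\left[\langle2M-\nu\rangle+\frac{NT\ln4}{\ln(1/\delta)}\right]+\delta NT+o(N).
\]
Letting $N\to\infty$ and then $\delta\to0$, we obtain [VI] from Eq.~(\ref{match}).

Adding one collision adds one row and one column to $B$, and so changes $\kappa$ by at most one. The Poincar\'e inequality for Poisson processes bounds the variance of such a quantity by the mean number of points \cite{Las17}, here $NT/2$. Therefore
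\begin{equation}
\langle(\kappa-n)^+\rangle=o(N)\quad\mbox{for }n=\lceil xN\rceil,\ x>2\ln2-1,
\label{conc}
\end{equation}
where $(\cdot)^+$ is the positive part. Lyapunov exponents require $T\to\infty$ at fixed $N$, so we must still join many time intervals.

\begin{description}
\item[{[VII]}] In the gas, let $2\ln2-1<x<1$ and $n=\lceil xN\rceil$. Then $\liminf_{T\to\infty}\langle g_n(T)\rangle/T\geq N/2-o(N)$.
\end{description}

Represent an $n$-dimensional subspace $W\subset\mathbb R^N$ by the exterior product $\omega$ of a basis. On such products, $1+kUU^T$ acts as $1+k\,U\wedge\iota_U$, where $\iota_U$ is contraction with $U$. The coefficient of $k$ vanishes if $W\subset U^\perp$. Otherwise it represents the subspace
\begin{equation}
(W\cap U^\perp)+\mathbb RU.
\label{update}
\end{equation}
A similar projection appears for the curvature tensor in Ref.~\cite{Wij11}. It follows that every nonzero coefficient of the polynomial $G\omega$ again represents an $n$-dimensional subspace.

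Consider one interval of integer length $T$, which we call a block. Let $Y$ be the space of vectors $\sum_c\rho_cU_c$ with $B^T\rho=0$, so that $\dim Y\leq\kappa$. Put $r=\dim(Y\cap W^\perp)$. We claim that
\begin{equation}
\deg G\omega\geq M-g_r(T),
\label{deg}
\end{equation}
with $g_0=0$.

Suppose first that $r=0$, and apply Eq.~(\ref{update}) at every collision. Just before collision $c$, the subspace consists of the vectors $v+\sum_{c'<c}\mu_{c'}U_{c'}$, with $v\in W$, for which the linear forms
\[
l_b(v,\mu)=U_b\cdot v+(B\mu)_b
\]
vanish for all $b<c$. If this subspace were contained in $U_c^\perp$, then $l_c$ would be a combination of the earlier forms. We would have $\sum_b\rho_bl_b=0$ for some $\rho\neq0$. This says that $B^T\rho=0$ and that $y=\sum_b\rho_bU_b$ is orthogonal to $W$, so $y=0$. But the earliest $b$ with $\rho_b\neq0$ has $U_b\cdot y=2\rho_b+(B^T\rho)_b\neq0$, a contradiction. Hence the coefficient of $\prod_ck_c$ is nonzero, and the degree is $M$.

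For general $r$, let $\omega'$ represent $Y\cap W^\perp$. The case just treated applies to the larger subspace represented by $\omega\wedge\omega'$. So $G\omega\wedge G\omega'$ has degree $M$, and Eq.~(\ref{deg}) follows.

To bound $g_r$, define the height of a collision as the length of the longest chain in the block that ends at it. Collisions of equal height form an antichain. As in [III], $g_r$ is then at most $rh$ plus the number of collisions of height greater than $h$. The mean of that number is at most $(NT/2)(2T)^h/h!$, because each link of a chain is a collision of one of two given particles. Taking $h=8T$, we get
\begin{equation}
\langle g_r\rangle\leq8T\langle r\rangle+(NT/2)(e/4)^{8T}.
\label{gr}
\end{equation}

We make $r$ small by placing a preparation interval of length $T_0$ before each block. In it we set each $k_c$ equal to $0$ or $1$. The space $Y$ depends only on the coming block, and the initial $W$ only on the past. Both are independent of the collisions in the preparation interval.

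The scalar product pairs $Y$ with $W$, and the two kernels of this pairing are $Y\cap W^\perp$ and $W\cap Y^\perp$. The smaller of their dimensions is $r'=r-(\dim Y-n)^+$. Suppose that $U_c$ is orthogonal to neither kernel. Replacing $W$ by $(1+U_cU_c^T)W$ then raises the rank of the pairing by one, and so lowers $r$ and $r'$ by one. We choose $k_c=1$ in this case and $k_c=0$ otherwise.

There is a set $I$ of $r'$ coordinates that are linearly independent on the first kernel, and a similar set $I'$ for the second. For each $j$, at most one $i\in I$ makes $e_i-e_j$ orthogonal to the first kernel. For each $i$, at most one $j\in I'$ makes it orthogonal to the second. So at least $(r'^2-2r')/2$ unordered pairs lower $r'$. The quantity $\chi=(r'-2)^+$ therefore decreases at a rate of at least $\chi^2/(2N)$. Hence $d\langle\chi\rangle/dt\leq-\langle\chi\rangle^2/(2N)$, and at the start of the block
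\begin{equation}
\langle r\rangle\leq2N/T_0+2+\langle(\kappa-n)^+\rangle.
\label{r}
\end{equation}

Now alternate preparation intervals and blocks. After each block, keep a nonzero coefficient of $G\omega$ of the highest degree, and use its subspace as the new $W$. This constructs a nonzero coefficient for the whole product, and its degree is the sum of the degrees obtained in the blocks. By Eqs.~(\ref{conc}) and (\ref{deg})--(\ref{r}), the mean difference between the number of collisions and the degree in one period is at most
\[
\frac{NT_0}{2}+\frac{16NT}{T_0}+\frac{NT}{2}\left(\frac e4\right)^{8T}+o(N).
\]
Take $T=T_0^2$ and divide by $N(T+T_0)$. The result tends to zero when $N\to\infty$ and then $T_0\to\infty$, which proves [VII]. Together with [V] this gives Eq.~(\ref{goal2}) for the gas, and the proof of [I] is complete.

The result also has a consequence for the localized vectors. For disks, a collision of $i$ and $j$ singles out a two-particle unit vector. It has $\delta\bm p_i=-\delta\bm p_j$ perpendicular to the outgoing relative velocity, and no other components.

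\begin{description}
\item[{[VIII]}] Let $d=2$, $x_+<x<1$ and $\delta>0$. There is a constant $C_\delta$ such that the following holds for every $\epsilon$, once $N$ is large enough. After all but a fraction $\delta$ of the collisions, this two-particle vector lies within distance $C_\delta\epsilon$ of the span of the first $n=\lceil xN\rceil$ Gram--Schmidt Lyapunov vectors.
\end{description}

To prove this, let $\omega$ represent the span. Its length grows at the rate $S^{(n)}$, to which free flights contribute at most $N$. A collision is a shear $1+k\bm a\bm b^T$ followed by an orthogonal map. Here $k=2|\bm w|^2/(\epsilon u)$, the unit vectors $\bm a$ and $\bm b$ are orthogonal, and the orthogonal map takes $\bm a$ to the two-particle vector. The shear multiplies the length of $\omega$ by a factor $\gamma\leq1+k$, and leaves $\bm a\wedge\omega$ unchanged. The distance from $\bm a$ to the new span is therefore $|\bm a\wedge\omega|/(\gamma|\omega|)\leq1/\gamma$. By [II] and Eq.~(\ref{goal2}), the average of $\ln[(1+k)/\gamma]$ over the collisions is at most $C+o(1)L$. This quantity is nonnegative, and the law of $\epsilon k>0$ is independent of $\epsilon$. Markov's inequality then gives [VIII].

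To conclude, we have shown that the bending point of the Lyapunov spectrum is controlled by the causal order of the collisions. In a gas with random collisions, at least $0.34(d-1)N$ exponents carry the logarithm of the density. In the thermodynamic limit none beyond $(2\ln2-1)(d-1)N$ does. The bounds are
\begin{equation}
\begin{array}{ll}
0.340\leq n_c/N\leq0.387&\mbox{gas of disks},\\
0.680\leq n_c/N\leq0.773&\mbox{gas of spheres},\\
0.438\leq n_c/N\leq0.500&\mbox{ring of disks}.
\end{array}
\end{equation}
The range for the ring is compatible with the simulation value $n_c/(2N)=0.22\pm0.06$ of Ref.~\cite{Tan05}, but it excludes the brick value as the exact answer for this model. The ranges for the gas and the ring of disks do not overlap, in agreement with the earlier bend observed in a square box.

These statements are proved for independent collisions with a velocity-independent rate. Deterministic hard disks have correlated collisions, particularly in a narrow channel, and their constants may differ. We have also defined $n_c$ through the exponents. Statement [VIII] relates it to the two-particle vectors, but the coincidence with the bend in the localization widths of individual vectors remains a numerical observation. The exact value of $x_c$ within the bounds, including its independence of the subsequence in [I], is an open problem.

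\begin{thebibliography}{99}
\bibitem{Zon98} R. van Zon, H. van Beijeren, and Ch. Dellago, Phys. Rev. Lett. {\bf 80}, 2035 (1998).
\bibitem{Bei97} H. van Beijeren, J. R. Dorfman, H. A. Posch, and Ch. Dellago, Phys. Rev. E {\bf 56}, 5272 (1997).
\bibitem{Wij11} A. S. de Wijn and H. van Beijeren, arXiv:1107.1783.
\bibitem{Tan03} T. Taniguchi and G. P. Morriss, Phys. Rev. E {\bf 68}, 046203 (2003).
\bibitem{Tan05} T. Taniguchi and G. P. Morriss, arXiv:nlin/0502032.
\bibitem{Mor12} G. P. Morriss, arXiv:1202.1571.
\bibitem{Flo39} P. J. Flory, J. Am. Chem. Soc. {\bf 61}, 1518 (1939).
\bibitem{Tan06} T. Taniguchi and G. P. Morriss, arXiv:nlin/0506060.
\bibitem{Eck00} J.-P. Eckmann and O. Gat, J. Stat. Phys. {\bf 98}, 775 (2000).
\bibitem{Ose68} V. I. Oseledets, Trans. Moscow Math. Soc. {\bf 19}, 197 (1968).
\bibitem{Mah62} K. Mahler, J. London Math. Soc. {\bf 37}, 341 (1962).
\bibitem{Bri01} T. Britz and S. Fomin, Adv. Math. {\bf 158}, 86 (2001).
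\bibitem{Kur70} T. G. Kurtz, J. Appl. Probab. {\bf 7}, 49 (1970).
\bibitem{Ver00} A. M. Vershik, S. Nechaev, and R. Bikbov, Commun. Math. Phys. {\bf 212}, 469 (2000).
\bibitem{Ald01} D. J. Aldous, Random Struct. Algorithms {\bf 18}, 381 (2001).
\bibitem{Luc94} W. L\"uck, Geom. Funct. Anal. {\bf 4}, 455 (1994).
\bibitem{Bor11} C. Bordenave, M. Lelarge, and J. Salez, Ann. Probab. {\bf 39}, 1097 (2011).
\bibitem{Las17} G. Last and M. Penrose, {\it Lectures on the Poisson Process} (Cambridge University Press, Cambridge, 2017), Chap.~18.
\end{thebibliography}
\end{document}
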